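\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{mydef}{Definition}[section]
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{conj}[mydef]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[mydef]{Remark}
\newtheorem*{notations}{Notations}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
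\newcommand{\Hg}{\operatorname{Hdg}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pr}{\operatorname{pr}}

\title{Absolutely special subvarieties beyond the weakly non-factor case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kreutz conjectured that special subvarieties are cut out by de Rham absolute Hodge cycles, and proved this for weakly non-factor subvarieties. We remove that hypothesis in several situations. For a variation of weight two with $h^{2,0}=2$, monodromy of level two and period dimension at least three, we prove the conjecture for all special subvarieties of period dimension at least three and for all Noether--Lefschetz subvarieties, including points. This follows from a criterion for arbitrary $h^{2,0}$, obtained by deforming a compactified locus of Hodge classes. In arbitrary weight, we extend Kreutz's theorem to allow factors of level one. If the variation has no constant factor of level one, this gives the conjecture for all special subvarieties which meet a fixed dense open set and move in each factor of higher level.
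\end{abstract}

\section*{Introduction}

Let $S$ be a smooth irreducible quasi-projective complex variety. Let $(\V^\sigma)_\sigma$ be a polarized \emph{absolute variation of Hodge structure} on $S$ in the sense of \cite{Kr}. Thus each conjugate $S^\sigma$, for $\sigma\in\mathrm{Aut}(\C)$, carries a polarized variation $\V^\sigma$ with an integral structure, and its polarized filtered algebraic connection is identified with the $\sigma$-conjugate of that of $\V=\V^{\mathrm{id}}$. The primitive cohomology of a smooth projective family is an example. A Hodge tensor is \emph{dR-absolute Hodge} if all conjugates of its de Rham component are again Hodge tensors.

A subvariety $Z\subset S$ has an algebraic monodromy group, a generic Mumford--Tate group, and a group fixing its generic dR-absolute Hodge tensors:
$$H_Z\subset G_Z\subset G_Z^{AH}.$$
It is \emph{weakly special}, \emph{special} or \emph{dR-absolutely special} if it cannot be enlarged without enlarging the first, second or third group.

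\begin{conj}[\cite{Kr}]\label{conj}
In a motivic variation, every special subvariety is dR-absolutely special.
\end{conj}

For a family over a number field, this implies that special subvarieties are defined over $\bar\Q$ and have special Galois conjugates. Klingler, Otwinowska and Urbanik \cite{KOU} proved these two consequences when $Z$ is \emph{weakly non-factor}, meaning that there is no $Y\supset Z$ with $H_Z$ a proper normal subgroup of $H_Y$. Kreutz strengthened their result.

\begin{thm}[\cite{Kr}, Corollary 3.10]\label{kreutz}
A weakly non-factor special subvariety is dR-absolutely special.
\end{thm}

The $\ell$-adic version in \cite{Kr2} has the same hypothesis. It excludes the case where part of $\V$ is constant on $Z$ but varies on a larger $Y$, with $Z$ lying over a special point of that part. The monodromy of $Z$ need not distinguish it from the nearby fibers. This paper treats subvarieties of this kind.

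The \emph{level} of a simple factor $\fs$ of $\mathrm{Lie}\,G_Z$ is the largest $k$ with $\fs^{-k,k}\neq0$. Level one corresponds to Shimura varieties. Our first result concerns the smallest Hodge numbers in weight two for which a higher level occurs. Write $\Hg(\V_s)$ for the space of Hodge classes in $\V_s$. We call $Z$ a \emph{Noether--Lefschetz subvariety} if it is maximal among the subvarieties along which its generic Hodge classes in $\V$ remain Hodge.

\begin{thm}[see Theorem \ref{two}]\label{introtwo}
Suppose that $\V$ has weight two and Hodge numbers $(2,q,2)$, that $H_S$ has a factor of level two, and that $S$ has period dimension at least three.
\begin{enumerate}[(i)]
\item For every $s\in S(\C)$, the orthogonal projector onto $\Hg(\V_s)$ is dR-absolute Hodge. Every Noether--Lefschetz subvariety is dR-absolutely special.
\item Every special subvariety of period dimension at least three is dR-absolutely special.
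\end{enumerate}
\end{thm}

For the second cohomology of a family, (i) follows from the Lefschetz theorem on $(1,1)$-classes. Here $\V$ may be a Tate twist of cohomology in any even degree, and need not be known to come from geometry. The main ingredient holds for every value of $h^{2,0}$.

\begin{thm}[see Theorem \ref{NL}]\label{introNL}
Suppose that $\V$ has weight two and Hodge numbers $(p,q,p)$ with $p\ge2$, that $H_S$ is the full special orthogonal group, and that $S$ has period dimension greater than $p$. Along a Noether--Lefschetz subvariety $Z$, write $\V=\V_0\oplus\V_1$ with $\V_0=\V^{H_Z}$. Assume that the transcendental part of $\V_0$ is zero or irreducible, and that $\V_1$ satisfies Green's infinitesimal criterion. Then $Z$ is dR-absolutely special.
\end{thm}

Nothing is assumed about how $\V_0$ deforms away from $Z$. In particular $Z$ may lie over an isolated special point of a variation of level two.

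In arbitrary weight we can allow factors of level one. Call a level one factor of $G_Y$ \emph{rigid} if, for every $T\supset Y$, it acts trivially on the level one factors of $H_T$. The next statement contains Theorem \ref{kreutz}.

\begin{thm}[see Theorem \ref{criterion}]
Let $Z$ be special. Assume that whenever $Y\supset Z$ and $H_Z$ is normal in $H_Y$, each simple factor of $H_Y/H_Z$ has level one and is not isogenous to a rigid factor of $G_Y$. Then $Z$ is dR-absolutely special.
\end{thm}

On a dense open set, this condition on all $Y$ can be replaced by a condition on $Z$ alone.

\begin{thm}[see Theorem \ref{generic}]
Suppose that $G_S^{der}/H_S$ has no factor of level one. There is a dense Zariski open $U\subset S$ such that a special subvariety $Z$ is dR-absolutely special whenever it meets $U$ and $H_Z$ projects non-trivially to each factor of $H_S^{ad}$ of level at least two. If there are no such factors, all special subvarieties of $S$ are dR-absolutely special.
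\end{thm}

The last assertion includes special points and Shimura varieties of exceptional type. Kreutz remarked in \cite{Kr} that many cases in level one follow from Deligne's theorem \cite{De}.

The closest predecessor of Theorem \ref{introNL} is the criterion of Voisin \cite{Vo}; see also \cite{Ur}. She assumes that the constant part along a connected component of the locus of Hodge classes consists of Hodge classes. We allow a transcendental constant part. We replace a Hodge class $v$ by $v+w$, where $w$ is a Hodge class in $\V_1$ produced by Green's density argument, and compactify the locus of $v+w$. We then perturb $v+w$ inside the constant part of this compact locus. This produces algebraic subvarieties in general position, whose monodromy is large by the geometric Zilber--Pink theorem \cite{BKU,BU}. That theorem was applied to Noether--Lefschetz loci in \cite{BKU2}. Our compactification is a toroidal variant of Schnell's extended locus of Hodge classes \cite{Sn}, and rests on \cite{CDK}. The results in level one combine the conjugation theorem for Shimura varieties \cite{Mi} with Deligne's method of deforming to a CM point.

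We do not prove Conjecture \ref{conj} in full. In particular, our arguments do not reach a point of a variation of level at least two whose exceptional Hodge tensors all have zero-dimensional Hodge loci.

\begin{notations}
Subvarieties are closed and irreducible. The period dimension of a subvariety is the dimension of its image under the period map. Simple factors are taken over $\Q$ unless stated otherwise, and $\fh_Z,\fg_Z$ are the Lie algebras of $H_Z,G_Z$. For a Hodge structure $A$ of weight zero we write $A^k=A^{k,-k}$. Variations of weight two are always twisted to weight zero. Tate twists and finite \'etale covers do not affect whether a subvariety is special or dR-absolutely special.
\end{notations}

\section{Monodromy and absolute Hodge structures}

\subsection{The groups attached to a subvariety}

As in \cite{KO,KOU}, the groups of a subvariety $Y$ are computed on its normalization. A choice of analytic branch of $Y$ at $s$ makes them subgroups of $GL(\V_s)$. Inclusions $Z\subset Y\subset T$ are understood to come with compatible branches at a Hodge generic smooth point of $Z$.

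We use the following consequences of the theorem of the fixed part and of Principle B (\cite{An}, Theorem 1; \cite{Kr}, \S\S1.2 and 2.1). The group $H_Y$ is semisimple and is normalized by $G_s^{AH}$, and
\begin{equation}\label{B}
G_Y=H_Y\cdot G_s,\qquad G_Y^{AH}=H_Y\cdot G_s^{AH}\qquad(s\in Y).
\end{equation}
In particular $G_Y^{AH}=G_s^{AH}$ for Hodge generic $s$. The group $H_Y$ is trivial exactly when $Y$ has period dimension zero. Every simple factor of $\fg_Y$ is a Hodge substructure of $\mathrm{End}(\V_s)$. It has level at least one, by the minimality of the Mumford--Tate group.

Conjugation gives a $\sigma$-linear bijection $\sigma_*:\V_{s,\C}\to\V^\sigma_{s^\sigma,\C}$. It carries $H_{Y,\C}$ to $H_{Y^\sigma,\C}$, because the tensors with finite monodromy are the algebraic horizontal sections on finite \'etale covers of $Y^{sm}$.

We call a Hodge substructure $A\subset\V_s$ \emph{absolute} if every $\sigma_*A_\C$ is the complexification of a Hodge substructure. Equivalently, the orthogonal projector onto $A$ is dR-absolute Hodge, or $A$ is stable under $G_s^{AH}$. The smallest absolute substructure containing a vector $u$ is
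$$A(u)=\text{the linear span of }G_s^{AH}\cdot u.$$
If $H_Y$ fixes $u$, then (\ref{B}) shows that $A(u)$ is also the span of $G_Y^{AH}\cdot u$. It is then a flat family of Hodge substructures along $Y$.

\subsection{Subvarieties in general position}

Let $\fk_Y$ denote the sum of the level one factors of $\fh_Y$, and write $\fh_S=\fk_S\oplus\fn$. Let $\pr:\fg_S\to\fn$ be the projection. After a finite \'etale cover, $\fn$ is a variation on $S$ with a period map $\Phi:S^{an}\to\Gamma\backslash D$. Its monodromy and Mumford--Tate groups are both the adjoint group $N$ of $\fn$.

Let $T$ be weakly special for $\fn$, and let $D_T\subset D$ be the orbit of its real monodromy group containing its periods. One calls $T$ \emph{monodromically atypical} if
$$\dim\Phi(S)-\dim\Phi(T)<\dim D-\dim D_T.$$

\begin{thm}[\cite{BU}, Theorem 7.1; see also \cite{BKU}]\label{ZP}
There are finitely many triples $(M,D_M,L)$, with $(M,D_M)\subset(N,D)$ a Hodge subdatum and $L$ normal in $M$, such that every maximal monodromically atypical $T$ satisfies $D_T=L(\R)^+y$ for one of them and some $y\in D_M$, up to the action of $\Gamma$.
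\end{thm}

We combine this with a variant of (\cite{CDK}, Lemma 2.9).

\begin{lem}\label{horizontal}
Let $\fm\subset\fn$ be the Lie algebra of a reductive subgroup $M$, and suppose it is a Hodge substructure at $y\in D$. Put $D'=M(\R)^+y$. For a local lift $\tilde\Phi$ of $\Phi$, every component of $\tilde\Phi^{-1}(D')$ has codimension at most $a=\dim(\fn/\fm)^{-1}$.
\end{lem}
\begin{proof}
The horizontal tangent bundle has image of constant rank $a$ in the normal bundle of $D'$. We can therefore choose local generators $f_1,\dots,f_a,g_1,\dots,g_b$ of the ideal of $D'$ such that the $dg_j$ vanish on horizontal vectors at points of $D'$. Let $\gamma$ be a horizontal holomorphic arc starting in $D'$ on which the $f_i$ vanish. Then $(g_j\circ\gamma)_j$ satisfies a homogeneous linear differential equation with initial value zero, so it vanishes. Hence the $a$ functions $f_i\circ\tilde\Phi$ locally define $\tilde\Phi^{-1}(D')$ as a set.
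\end{proof}

We say that $Y$ is \emph{moving} if $\fh_Y$ projects non-trivially to every simple factor of $\fn$.

\begin{prop}\label{open}
There is a dense Zariski open $U\subset S$, on which $\Phi$ has constant rank, such that every moving subvariety $Y$ which meets $U$ satisfies:
\begin{enumerate}[(i)]
\item $\fh_Y^{-k}=\fh_S^{-k}$ for all $k\ge2$;
\item there is $T\supset Y$ with $\pr(\fh_T)=\pr(\fg_Y^{der})$.
\end{enumerate}
If $\fn=0$ one can take $U=S$.
\end{prop}
\begin{proof}
The case $\fn=0$ is clear. Otherwise remove from $S$ the locus where the rank of $\Phi$ drops, and the preimages of the subdata with $M\neq N$ in Theorem \ref{ZP}. These are proper closed algebraic subsets \cite{CDK}. An atypical subvariety belonging to a triple with $M=N$ has $L\neq N$, so it contains no moving subvariety. Thus a moving weakly special $T$ for $\fn$ which meets $U$ is not monodromically atypical, and
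\begin{equation}\label{lower}
\codim_ST\ \ge\ \dim\Phi(S)-\dim\Phi(T)\ \ge\ \sum_{k\ge1}\dim\big(\fn/\pr\fh_T\big)^{-k}.
\end{equation}
Locally $T$ is a component of $\tilde\Phi^{-1}(D_T)$, by (\cite{KO}, Corollary 4.14). Lemma \ref{horizontal} shows that the terms with $k\ge2$ in (\ref{lower}) vanish. Choose such a $T\supset Y$ with $\pr\fh_T=\pr\fh_Y$. As $\fh_S^{-k}=\fn^{-k}$ for $k\ge2$, we obtain (i).

Next choose $T\supset Y$ special for $\fn$ with $\pr\fg_T=\pr\fg_Y$. It is weakly special, and Lemma \ref{horizontal} now applies also to $\fm=\pr\fg_T$. Comparison with (\ref{lower}) shows that $\pr\fg_T/\pr\fh_T$ has type $(0,0)$. It therefore has no simple factor, which gives (ii).
\end{proof}

\section{Factors of level one}

\subsection{Shimura varieties}

Let $(K,X)$ be a Shimura datum with $K$ adjoint, and $M=\Gamma\backslash X^+$ a connected component of its Shimura variety at a neat level. The adjoint representation defines a variation $\K$ of Lie algebras on $M$. We need the conjugation theorem of Borovoi and Milne, together with its extension to the standard principal bundle.

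\begin{thm}[\cite{Mi}, Chapter II, \S4 and Chapter III, \S\S4--5]\label{milne}
For every $\sigma$, the variety $M^\sigma$ is a component of a Shimura variety of adjoint type. The filtered flat bundle of Lie algebras underlying its adjoint variation $\K^\sigma$ is isomorphic to the $\sigma$-conjugate of the one underlying $\K$.
\end{thm}

Thus $(\K^\sigma)_\sigma$ is an absolute variation, polarized by means of the Killing form.

\begin{lem}\label{rational}
Let $\mathbb L,\mathbb L'$ be local systems of semisimple $\Q$-Lie algebras on a connected manifold. Suppose that the algebraic monodromy group of $\mathbb L'$ is its adjoint group. Then every flat injective Lie homomorphism $\phi:\mathbb L_\C\to\mathbb L'_\C$ is defined over $\Q$.
\end{lem}
\begin{proof}
On a finite cover, the simple ideals of $\mathbb L'_\C$ are irreducible and pairwise non-isomorphic local systems. Let $\tau\in\mathrm{Aut}(\C)$ act on the coefficients. The images of $\phi$ and ${}^\tau\phi$ are isomorphic local systems, so they coincide. By Schur's lemma, ${}^\tau\phi\circ\phi^{-1}$ is a scalar on each simple ideal. It preserves the bracket, so the scalar is $1$.
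\end{proof}

\begin{lem}\label{shimura}
For the absolute variation $\K$ and every $x\in M$, the commutator subgroup of $G_x^{AH}$ lies in $G_x$.
\end{lem}
\begin{proof}
First let $y\in X^+$ be a CM point. It factors through a maximal $\Q$-torus $T\subset K$. For $g\in T(\Q)\cap T(\R)^+$, consider the two finite \'etale maps
$$p_1,p_2:(\Gamma\cap g^{-1}\Gamma g)\backslash X^+\longrightarrow M$$
induced by $1$ and $g$. The flat isomorphism $\mathrm{Ad}(g):p_1^*\K\to p_2^*\K$ is algebraic on de Rham bundles by regularity. Its conjugates are rational by Lemma \ref{rational}, whose hypothesis holds by Borel density. Since $g$ fixes $y$, the endomorphism $\mathrm{Ad}(g)$ of $\K_y$ is dR-absolute Hodge.

These $g$ are Zariski dense in $T$. So $G_y^{AH}$ consists of Lie automorphisms commuting with $T$. They fix $\mathrm{Lie}\,T$ and preserve each root line, and hence $G_y^{AH}$ is commutative.

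An arbitrary $x$ is Hodge generic in a special subvariety $Y\subset M$, which contains a CM point $y$. By (\ref{B}) we have $G_x^{AH}=H_Y\cdot G_y^{AH}$. Its commutator subgroup lies in $H_Y\subset G_x$.
\end{proof}

\begin{prop}\label{commutator}
Let $T_1,\dots,T_m\subset S$ be subvarieties with chosen branches at $s$. Then $G_s^{AH}$ normalizes each $\fk_{T_i}$. If $\rho$ is its representation on $\bigoplus_i\fk_{T_i}$, the commutator subgroup of $\rho(G_s^{AH})$ lies in $\rho(G_s)$.
\end{prop}
\begin{proof}
The adjoint group of $\fk_{T_i}$ is a quotient of $G_{T_i}$, and the induced Hodge datum is a Shimura datum. Replace $T_i$ by a suitable finite \'etale cover of a resolution, with a point $t_i$ above the chosen branch. We get a period map $f_i:T_i\to M_i$ with $f_i^*\K_i=\fk_{T_i}$. It is algebraic by Borel's theorem \cite{Bo}.

The $\sigma$-conjugate of the inclusion $f_i^*\K_i\subset\fh_{T_i}$ is a flat injective Lie homomorphism $(f_i^\sigma)^*\K^\sigma_{i,\C}\to\fh_{T_i^\sigma,\C}$. It is rational by Lemma \ref{rational}. Thus $\K_{i,f_i(t_i)}\to\mathrm{End}(\V_s)$ is a morphism of absolute Hodge structures. Consequently $G_s^{AH}$ preserves its image, and $\rho(G_s^{AH})\subset G_x^{AH}$ for the point $x=(f_i(t_i))_i$ of $\prod M_i$. Since $\rho(G_s)=G_x$, Lemma \ref{shimura} applies.
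\end{proof}

\subsection{Extending the weakly non-factor criterion}

\begin{mydef}
A simple factor of $\fg_Y$ of level one is \emph{movable} if it acts non-trivially on $\fk_T$ for some $T\supset Y$. Otherwise it is \emph{rigid}.
\end{mydef}

Taking $T=Y$ shows that every level one factor of $\fh_Y$ is movable.

\begin{prop}\label{graph}
Let $Z$ be special and let $Y\supsetneq Z$ satisfy $G_Y^{AH}=G_Z^{AH}$. Then $\fh_Y=\fh_Z\oplus\fh'$ is a sum of ideals, with $\fh'\neq0$. If all factors of $\fh'$ have level one, then $\fg_Z$ has an ideal which is the graph of an isomorphism $\fs\to\fl$, where $\fs$ is a simple factor of $\fh'$ and $\fl$ is a rigid factor of $\fg_Y$. This isomorphism respects the Hodge structures along $Z$.
\end{prop}
\begin{proof}
The group $H_Y\subset G_Z^{AH}$ normalizes $H_Z$, which gives the decomposition. By (\ref{B}) we have $\fg_Y=\fg_Z+\fh'$. As $Z$ is special, $\fg_Z\neq\fg_Y$, and so $\fh'\neq0$.

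Write $\fg_Y=\fa\oplus\fb$, where $\fa$ is the sum of the movable factors and $\fb$ is the sum of the other factors and the center. If the factors of $\fh'$ have level one, then $\fh'\subset\fa$, so $\fg_Z$ surjects onto $\fb$.

Choose finitely many $T_i\supset Y$ such that $\fa$ acts faithfully on $\bigoplus\fk_{T_i}$. The kernel of $\rho$ on $\fg_Y$ then lies in $\fb$. For Hodge generic $z\in Z$ we have $G_Y\subset G_z^{AH}$, so Proposition \ref{commutator} gives $\rho(\fa)\subset\rho(\fg_Z)$. Hence $\fg_Z$ also surjects onto $\fa$.

By Goursat's lemma, $\fg_Z$ is the direct sum of $\fg_Z\cap\fa$, of $\fg_Z\cap\fb$, and of the graph of an isomorphism between the complementary ideals. These ideals are semisimple, and non-zero because $\fg_Z\neq\fg_Y$. Restrict the isomorphism to a simple factor, say $\fs\to\fl$. Since $\fg_Z$ surjects onto $\fg_Y/\fh'$ but not onto $\fs\oplus\fl$, we have $\fs\subset\fh'$. The graph is an ideal of $\fg_Z$, hence a Hodge substructure. So $\fl$ has level one, and it is rigid because it lies in $\fb$.
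\end{proof}

\begin{thm}\label{criterion}
Let $Z$ be special. Assume that whenever $Y\supset Z$ and $H_Z$ is normal in $H_Y$, each simple factor of $\fh_Y/\fh_Z$ has level one and is not isomorphic to a rigid factor of $\fg_Y$. Then $Z$ is dR-absolutely special.
\end{thm}
\begin{proof}
Proposition \ref{graph} excludes any $Y\supsetneq Z$ with $G_Y^{AH}=G_Z^{AH}$.
\end{proof}

\section{Hodge classes in weight two}\label{weighttwo}

In this section $\V$ has weight zero and $\V_{s,\C}=\V_s^1\oplus\V_s^0\oplus\V_s^{-1}$. Put $p=\dim\V_s^1>0$. The polarization $Q$ is positive definite on the real points of $\V_s^0$ and negative definite on those of $\V_s^1\oplus\V_s^{-1}$. We assume:
\begin{enumerate}
\item[(W1)] $\fh_S$ is simple, and no non-zero vector of $\V_s^1$ is killed by all of $\fh_S^{-2}$;
\item[(W2)] $S$ has period dimension greater than $p$.
\end{enumerate}
Condition (W1) holds if $p\ge2$ and $H_S=SO(Q)$, for then $\fh_S^{-2}=\bigwedge^2\V_s^{-1}$. Let $U$ be the open set of Proposition \ref{open}. Part (i) of that proposition and (W1) give:
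\begin{equation}\label{tate}
\text{if $C$ meets $U$ and has positive period dimension, then $\V^{H_C}$ has type $(0,0)$.}
\end{equation}

We pass to a finite \'etale cover on which the monodromy is trivial modulo $3$. The monodromy group is then torsion free and the local monodromy at infinity is unipotent. For $u\in\V_s^0$, let $\theta_u:T_sS\to\V_s^{-1}$ be the derivative at $s$ of the image in $\mathcal V/F^0$ of the flat section $u$.

\subsection{Compactifying the locus of Hodge classes}

Call $j:S\to\bar S$ a \emph{good compactification} if $\bar S$ is smooth and projective and the boundary is a simple normal crossings divisor. Let $\bar{\mathcal V}$ be Deligne's canonical extension, with its Hodge subbundles $\bar F^\bullet$ \cite{Sc}.

Let $\mathcal E$ be the \'etal\'e space of $j_*\V_\Z$. It is a second countable complex manifold, locally isomorphic to $\bar S$. It is Hausdorff, because a section of $j_*\V_\Z$ over a polydisc is determined by any one of its germs. The pullback of $\bar{\mathcal V}$ to $\mathcal E$ has a tautological flat section $u$. For an integer $\kappa$, define the closed analytic subset
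$$\mathcal H_\kappa=\{\,u\in\bar F^0,\ Q(u,u)=\kappa\,\}\subset\mathcal E.$$
It may have components lying entirely over the boundary.

\begin{prop}\label{compact}
For every $\kappa$ there is a good compactification for which $\mathcal H_\kappa$ is compact.
\end{prop}
\begin{proof}
\emph{Step 1: local finiteness.} Fix a good compactification $\bar S_0$. Around a point of $\bar S_0$ choose a polydisc $B$ with coordinates $s_1,\dots,s_d$ and boundary $s_1\cdots s_r=0$. Put $s_l=e^{2\pi iz_l}$ and $N(z)=\sum z_lN_l$, where the $N_l$ are the monodromy logarithms and $N_l=0$ for $l>r$. In the standard trivialization of $\bar{\mathcal V}$, a multivalued flat section $u$ has coordinate vector $e^{-N(z)}u$, and the Hodge filtration is a holomorphic family $\Psi(s)$.

Let $W$ be the weight filtration of $\sum N_l$. The mixed Hodge structure $(W,\Psi(0))$ has only types $(a,b)$ with $|a|,|b|\le1$. Thus $W_{-3}=0$ and $W_{-2}\cap\Psi(0)^0=0$. Shrink $B$ so that $W_{-2}\cap\Psi(s)^0=0$ on its closure. For $u\in W_0$ we have
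\begin{equation}\label{linear}
e^{-N(z)}u=u-N(z)u,\qquad N(z)u\in W_{-2},
\end{equation}
and the vectors $N_lu$ do not depend on the determination of $u$.

For $J\subset\{1,\dots,d\}$, let $s^J$ be obtained from $s$ by setting the coordinates in $J$ equal to zero. Then $\Phi_J(z)=e^{N(z)}\Psi(s^J)$ is the period map of a polarized variation when all $\mathrm{Im}\,z_l$ are large (\cite{CDK}, 2.3 and 2.18). For any such map, Theorem 2.5 of \cite{CDK} states that only finitely many integral $u$ with $Q(u,u)\le\kappa$ are Hodge at a point with $0\le\mathrm{Re}\,z_l\le1$ and all $\mathrm{Im}\,z_l$ sufficiently large, and that they lie in $W_0$. Shrink $B$ accordingly, and let $\Lambda_B\subset W_0$ be the union of these finite sets over all $J$.

\emph{Step 2: classes at the boundary.} Let $\bar S\to\bar S_0$ be any good compactification dominating $\bar S_0$. Its filtered canonical extension is the pullback of that on $\bar S_0$. Let $\zeta\in\mathcal H_\kappa$ lie over $s\in B$. We claim that the flat section defining $\zeta$ has a determination in $\Lambda_B$, and that its coordinate vector at $\zeta$ is bounded in terms of $B$ alone.

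Take a holomorphic arc in $\mathcal E$ through $\zeta$ on which no $s_l$ vanishes identically. On it write $s_l=t^{m_l}e^{2\pi ic_l(t)}$, and put $J=\{l:m_l>0\}$. The flat section $u$ is single valued on the punctured arc, so $N(m)u=0$. Its coordinate vector at $\zeta$ is therefore
$$e^{-N(c(0))}u=e^{-N(c(0)+\tau m)}u\in\Psi(s)^0\qquad(\tau\in\C).$$
So $u$ is Hodge for $\Phi_J$ at $c(0)+\tau m$ when $\mathrm{Im}\,\tau$ is large. After translating this point by integers we get $u\in\Lambda_B$. By (\ref{linear}), the coordinate vector lies in $(u+W_{-2})\cap\Psi(s)^0$. This set is bounded uniformly in $s\in B$ and $u\in\Lambda_B$, which proves the claim.

\emph{Step 3: the modification.} Cover $\bar S_0$ by finitely many polydiscs $B$ as above. Consider the positive orthant indexed by the boundary components of $\bar S_0$. For $u\in\Lambda_B$, the coordinates of $y\mapsto N(y)u$ in a rational basis are rational linear forms on this orthant. Choose a regular projective subdivision such that none of these finitely many forms changes sign on any cone. Let $\bar S\to\bar S_0$ be the associated toroidal modification \cite{KKMS}.

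Let $(\zeta_k)$ be a sequence in $\mathcal H_\kappa$. We may assume that its images converge to $b\in\bar S$, lying over some $B$. Take a polydisc $B'$ around $b$ with boundary $t_1\cdots t_e=0$. There $s_l$ is a unit times $\prod_i t_i^{a_{il}}$ for $l\le r$. The vectors $a_i=(a_{il})_l$ lie in one cone of the subdivision, and the monodromy logarithms on $B'$ are the $N(a_i)$.

Choose points of $\mathcal E$ over $S$, on the same local sheet as $\zeta_k$, so close to $\zeta_k$ that their images still tend to $b$ and their coordinate vectors $e^{-N(z^{(k)})}u_k$ remain bounded. By Step 2 we have $u_k\in W_0$, and we may assume that the $N_lu_k$ do not depend on $k$. Taking imaginary parts in (\ref{linear}) gives
$$\sum_{i=1}^e\big(-\log|t_i^{(k)}|\big)\,N(a_i)u_k=O(1).$$
The coefficients tend to $+\infty$, and in each coordinate the terms have the same sign. Hence $N(a_i)u_k=0$ for all $i$.

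Thus $\zeta_k$ is a germ of a section of $j_*\V_\Z$ over all of $B'$. Complex flat sections over $B'$ inject into the fiber of $\bar{\mathcal V}$ at $b$, so boundedness leaves only finitely many possibilities for these integral sections. A subsequence of $(\zeta_k)$ therefore lies on one sheet over $B'$ and converges.
\end{proof}

\subsection{The constant part of a connected component}

Let $u\in\V_s$ be an integral Hodge class. Choose $\bar S$ as in Proposition \ref{compact} for $\kappa=Q(u,u)$. Let $\cZ$ be the connected component of $\mathcal H_\kappa$ through $(s,u)$, with its reduced structure. The map $i:\cZ\to\bar S$ is finite, so $\cZ$ is projective. Put
$$I(u)=H^0(\cZ,i^{-1}j_*\V).$$
As $\cZ$ is connected, evaluation at $(s,u)$ embeds $I(u)$ in $\V_s$. The image contains $u$.

\begin{lem}\label{invariants}
$I(u)$ is an absolute Hodge substructure of $\V_s$. In particular $A(u)\subset I(u)$.
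\end{lem}
\begin{proof}
We have $I(u)=H^0(\cZ,i^{-1}Rj_*\V)$. The functors involved lift to mixed Hodge modules \cite{Sa}. So $I(u)$ has a mixed Hodge structure for which evaluation is a morphism, and it is a Hodge substructure of $\V_s$. The same argument applies to the group $I^\sigma$ formed from $i^\sigma:\cZ^\sigma\to\bar S^\sigma$ and $\V^\sigma$. It remains to show that $\sigma_*I(u)_\C=I^\sigma_\C$.

In the standard trivialization of $\bar{\mathcal V}$ near a point, the formal horizontal sections are the constant vectors killed by all residues. They converge, and they form the stalk of $j_*\V_\C$. By GAGA, $I(u)_\C$ is therefore the space of algebraic sections of $i^*\bar{\mathcal V}$ whose completion at each closed point is the pullback of a formal horizontal section. This description commutes with $\sigma$. So does the canonical extension, being the logarithmic extension with nilpotent residues.
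\end{proof}

\subsection{Deforming the compact locus}

\begin{prop}\label{key}
Every subvariety $Z\subset S$ has a dense Zariski open $Z^\circ\subset Z^{sm}$ with the following property. If $z\in Z^\circ$ and $u\in\V_z$ is an integral Hodge class with
\begin{equation}\label{transverse}
I(u)^{-1}+\theta_u(T_zZ)=\V_z^{-1},
\end{equation}
then $I(u)$ has type $(0,0)$.
\end{prop}
\begin{proof}
On an affine open subset of $S$ meeting $Z$, choose a non-zero function $f$ vanishing outside $U$. Let $m\ge0$ be its order of vanishing along $Z$. On a dense open $Z^\circ\subset Z^{sm}$, the Taylor expansion of $f$ at each point $z$ starts with a non-zero form of degree $m$ on $T_zS/T_zZ$. So $f$ does not vanish identically on any germ of submanifold $P$ at $z$ with $T_zP+T_zZ=T_zS$.

Assume (\ref{transverse}), and choose a complement $E\subset I(u)^{-1}$ of $\theta_u(T_zZ)$ in $\V_z^{-1}$. Near $z$, flat transport of $E$ defines a subbundle of $\mathcal V/F^0$. Let
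$$P=\{x: u\in F^0_x+E\}$$
be the zero locus of $u$ in the quotient by this subbundle. The derivative of this section at $z$ is already surjective on $T_zZ$. Hence $P$ is smooth at $z$ and $T_zP+T_zZ=T_zS$. There are therefore points $x_k\in P\cap U$ tending to $z$. By the definition of $P$, we obtain
$$a_k\in I(u)_\C\cap F^0_{x_k},\qquad a_k\longrightarrow u.$$

Since $\cZ$ is compact and open in $\mathcal H_\kappa$, it has a relatively compact open neighborhood $\Omega\subset\mathcal E$ with $\bar\Omega\cap\mathcal H_\kappa=\cZ$. Take $\Omega$ so small that the elements of $I(u)$ extend to flat sections near $\bar\Omega$, with $u$ extending to the tautological section and $Q(u,u)=\kappa$ there. At no point of the compact set $\partial\Omega$ does $u$ lie in $\bar F^0$. The same then holds for $a_k$ when $k$ is large. Thus the locus $\{a_k\in\bar F^0\}$ in $\Omega$ is a compact analytic set.

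Let $C'$ be an irreducible component of this set through the lift of $x_k$ near $(z,u)$. It has codimension at most $p$, the rank of $\bar{\mathcal V}/\bar F^0$. The map $C'\to\bar S$ is finite, and its image is algebraic by the theorems of Remmert and Chow. Let $C$ be the intersection of the image with $S$. It meets $U$, where the fibers of the period map have codimension greater than $p$ by (W2). So $C$ has positive period dimension.

The elements of $I(u)$ are single valued on $C'$, hence fixed by $H_C$. By (\ref{tate}), the flat form $Q$ is positive definite on $I(u)$. A Hodge substructure of $\V_z$ with this property has type $(0,0)$.
\end{proof}

\begin{lem}\label{fix}
Let $z\in Z$ be Hodge generic, and suppose that $\Hg(\V_z)$ is absolute. If $Y\supset Z$ and $G_Y^{AH}=G_Z^{AH}$, then $H_Y$ acts trivially on $\Hg(\V_z)$. In particular $Z$ is dR-absolutely special if it is a Noether--Lefschetz subvariety.
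\end{lem}
\begin{proof}
The group $H_Y\subset G_z^{AH}$ preserves $\Hg(\V_z)$. A Zariski dense subgroup preserves a positive definite lattice in this space, so the connected group $H_Y$ acts trivially. By (\ref{B}), these classes remain Hodge along $Y$.
\end{proof}

\begin{thm}\label{NL}
Assume \textup{(W1)} and \textup{(W2)}. Let $Z$ be a subvariety, and on $Z^{sm}$ put $\V_0=\V^{H_Z}$ and $\V_1=\V_0^\perp$. Suppose that:
\begin{enumerate}[(i)]
\item the orthogonal complement $T$ of the Hodge classes in $\V_0$ is zero or an irreducible Hodge structure;
\item \textup{(Green's criterion)} there are $z\in Z^{sm}$ and $w\in\V_{1,z}^0$ with $\theta_w(T_zZ)=\V_{1,z}^{-1}$.
\end{enumerate}
Then the generic Hodge classes on $Z$ form an absolute substructure. If $Z$ is a Noether--Lefschetz subvariety, it is dR-absolutely special.
\end{thm}
\begin{proof}
We first recall Green's argument (\cite{Vo2}, Proposition 5.20). The condition in (ii) is Zariski open in $w$, so we may take $w$ real. It is open in $(z,w)$, so we may take $z\in Z^\circ$. By the implicit function theorem, every vector of $\V_1$ close to $w$ lies in $F^0$ at a nearby point of $Z$. We may thus assume that $w$ is rational, and then integral.

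The Hodge structure on $\V_0$ is locally constant, and the generic Hodge classes on $Z$ are those of $\V_0$. Let $v$ be one of them, scaled to be integral. The substructure $\V_{0,z}$ is absolute because $G_z^{AH}$ normalizes $H_Z$. So $A(v)\subset\V_{0,z}$. Suppose that $A(v)$ is not of type $(0,0)$. By (i) it contains $T$, and $T\neq0$.

Put $u=v+w$. The projection $\V_z\to\V_{0,z}$ commutes with $G_z^{AH}$, so it maps $A(u)$ onto $A(v)$. By Lemma \ref{invariants}, $I(u)^{-1}$ therefore surjects onto $\V_{0,z}^{-1}=T^{-1}\neq0$. Moreover $\theta_v$ vanishes on $T_zZ$, so $\theta_u(T_zZ)=\V_{1,z}^{-1}$. Thus (\ref{transverse}) holds although $I(u)^{-1}\neq0$. This contradicts Proposition \ref{key}.

Hence $A(v)$ consists of generic Hodge classes for every $v$. The last assertion follows from Lemma \ref{fix}.
\end{proof}

\section{Applications}

\subsection{Variations with $h^{2,0}=2$}

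\begin{thm}\label{two}
Suppose that $\V$ has Hodge numbers $(2,q,2)$, that $\fh_S^{-2}\neq0$, and that $S$ has period dimension at least three.
\begin{enumerate}[(i)]
\item For every $s\in S(\C)$, the substructure $\Hg(\V_s)$ is absolute. Every Noether--Lefschetz subvariety is dR-absolutely special.
\item Every special subvariety of period dimension at least three is dR-absolutely special.
\end{enumerate}
\end{thm}
\begin{proof}
The space $\mathfrak{so}(Q)^2$ is a line, spanned by an isomorphism $\xi:\V_s^{-1}\to\V_s^1$. No non-zero element of $\mathfrak{so}(Q)^{-1}$ or $\mathfrak{so}(Q)^{-2}$ commutes with $\xi$. So for every subvariety $Y$:
\begin{equation}\label{alone}
\text{a factor of $\fg_Y$ of level two is the only simple factor of $\fg_Y$.}
\end{equation}
In particular (W1) holds, and (W2) holds by assumption.

(i) Pass to the cover used in Section \ref{weighttwo}. Enlarge $S$ to the complement, in a good compactification, of the boundary components with non-trivial monodromy. The variation extends and its period map becomes proper (\cite{Gr}, \S9). The absolute structure extends too, since conjugation preserves the vanishing of a residue.

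Let $u\in\V_s$ be an integral Hodge class. We must show that $A(u)$ has type $(0,0)$. Let $\cZ'$ be the connected component through $(s,u)$ of the part of $\cZ$ lying over $S$. Along each irreducible component of $\cZ'$, the spaces $A(u)$ form a flat family of Hodge substructures. So it suffices to prove the assertion at one point of $\cZ'$.

Suppose first that the period map is constant on $\cZ'$. Then $\cZ'$ is compact, so $\cZ'=\cZ$. The monodromy along $\cZ$ fixes a point of the period domain. It is therefore finite, and hence trivial. Thus $I(u)=\V_s$, which contradicts Proposition \ref{key} for $Z=\{s\}$.

So some component of $\cZ'$ has an image $Z\subset S$ of positive period dimension. In the notation of Theorem \ref{NL}, we have $u\in\V_0$, and the Hodge structure on $\V_1$ is not locally constant. If $\dim\V_1^{-1}=2$, the absolute substructure $\V_0$ has type $(0,0)$ and we are done. Otherwise $\dim\V_0^{-1}=\dim\V_1^{-1}=1$. Then $T$ is irreducible. The Higgs field of $\V_1$ is non-zero and its two components are dual, so some $\theta_w:T_zZ\to\V_{1,z}^{-1}$ is non-zero, hence surjective. Theorem \ref{NL} now shows that $A(u)$ has type $(0,0)$. The second assertion of (i) follows from Lemma \ref{fix}.

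(ii) Let $Z$ be special of period dimension at least three, so that $\dim\fh_Z^{-1}\ge3$. Suppose that $Y\supsetneq Z$ and $G_Y^{AH}=G_Z^{AH}$. By Proposition \ref{graph}, $\fg_Y$ has at least two simple factors. By (\ref{alone}) they all have level one. The same proposition then gives distinct factors $\fs\subset\fh_Y$ and $\fl$, neither contained in $\fh_Z$, and an ideal $\mathfrak d\subset\fg_Z$ which is the graph of an isomorphism $\fs\to\fl$. In particular $\fg_Y$ has at least three simple factors.

Let $P$ be the orthogonal complement of the generic Hodge classes on $Y$. It is a faithful representation of $G_Y$. We claim that it is reducible over $\Q$. If not, the irreducible summands $R$ of $P_\C$ are Galois conjugate, and every simple factor of $\fg_Y$ acts non-trivially on each of them. Call a simple factor of $\fg_{Y,\C}$ \emph{active} if it is not of type $(0,0)$. There are at least three active factors. If $k(R)$ of them act non-trivially on $R$, then $R$ has at least $k(R)+1$ Hodge types. Hence
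$$k(R)\le2,\qquad k(R)\le\dim R^1+\dim R^{-1},\qquad\sum_R(\dim R^1+\dim R^{-1})=4.$$
If the summands were not self-dual, they would come in dual pairs with the same active factors, leaving at most two active factors in all. So they are self-dual, and $\dim R^1=\dim R^{-1}$. It follows that exactly two summands have $k(R)>0$, that both have $\dim R^{\pm1}=1$, and that one has $k(R)=2$. Write that one as $R_1\otimes R_2\otimes R_3$, where $R_1,R_2$ belong to the two active factors. Each of $R_1,R_2$ has two Hodge types and $R_3$ has one. Then $\dim R^1=1$ forces $\dim R_3=1$. Only two simple factors act on this summand, a contradiction.

Thus $P=P_1\oplus P_2$, with each $P_i$ irreducible and $\dim P_i^1=1$. By Zarhin's theorem \cite{Za}, the generic Mumford--Tate group of $P_i$ is the restriction of scalars of a special orthogonal or a unitary group over a totally real field $F$. Its Lie algebra has at most one simple factor, except possibly in the orthogonal case of rank four. There it may have two. These are then forms of $\mathfrak{sl}_2$ over $F$, each with one-dimensional $(-1,1)$-part.

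Since $\fg_Y$ has at least three factors, this happens for some $P_i$, say $P_1$. It cannot happen for both, as $\dim\fg_Y^{-1}\ge\dim\fh_Z^{-1}+2\ge5$. So $\fg_Y$ has exactly the three factors $\fh_Z,\fs,\fl$, and $\fs\oplus\fl\cong\mathfrak{so}_F(P_1)$.

The isomorphism $\fs\to\fl$ induces an automorphism of the centroid $F$. It respects Hodge structures, so it fixes the unique embedding of $F$ at which these are non-trivial. It is therefore $F$-linear. At each embedding of $F$, the algebra $\mathfrak d$ is then a diagonal $\mathfrak{sl}_2$ in $\mathfrak{so}_4(\C)$, which is its own normalizer and kills a non-zero vector. Hence $\fg_Z$ acts on $P_1$ through $\mathfrak d$, and $P_1$ contains a non-zero generic Hodge class of $Z$. By (i) and Lemma \ref{fix}, $\fh_Y$ kills this class. But $\fs\subset\fh_Y$ kills no non-zero vector of $P_1$. This contradiction proves (ii).
\end{proof}

\subsection{Special subvarieties meeting a dense open set}

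We return to absolute variations of arbitrary weight.

\begin{thm}\label{generic}
Suppose that $\fg_S^{der}/\fh_S$ has no simple factor of level one. Let $U$ be as in Proposition \ref{open}. Every moving special subvariety which meets $U$ is dR-absolutely special. If all factors of $\fh_S$ have level one, every special subvariety is dR-absolutely special.
\end{thm}
\begin{proof}
Let $Z$ be a moving special subvariety meeting $U$. We check the hypothesis of Theorem \ref{criterion}. Let $Y\supset Z$ with $H_Z$ normal in $H_Y$. By Proposition \ref{open}(i), we have $\fh_Z^{-k}=\fh_Y^{-k}$ for $k\ge2$. So all factors of $\fh_Y/\fh_Z$ have level one.

It remains to show that every level one factor $\fl$ of $\fg_Y$ is movable. Write $\fg_S^{der}=\fk_S\oplus\fn\oplus\mathfrak c$. By (\ref{B}), $\fg_Y$ surjects onto $\mathfrak c$. The image of $\fl$ in $\mathfrak c$ is thus zero or a factor of level one, and by hypothesis it is zero. If $\fl$ projects non-trivially to $\fk_S$, it is movable with $T=S$.

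Otherwise $\fl\subset\fn$. Choose $T\supset Y$ as in Proposition \ref{open}(ii). Then $\fl$ is a simple factor of $\pr\fh_T$, so $\pr$ maps some simple factor $\fs$ of $\fh_T$ isomorphically onto $\fl$. This map respects Hodge structures, so $\fs\subset\fk_T$. Finally $\pr[\fl,\fs]=\fl\neq0$, and $\fl$ is movable.

If $\fn=0$, then $U=S$ and every subvariety is moving.
\end{proof}

\begin{rem}
For general absolute variations, some hypothesis on constant factors is needed. Let $\mathbb E$ be the first cohomology of the universal elliptic curve over a modular curve, and let $t$ be a transcendental point. Give the constant variation $V=\mathbb E_t$ the absolute structure with $V^\sigma=V$, where $\sigma_*$ fixes a symplectic basis of $V_\C$ adapted to the Hodge filtration. Then $t$ is special for $\mathbb E\oplus V$. Its uncountably many conjugates over $\bar\Q$ cannot all be special, so it is not dR-absolutely special.
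\end{rem}

\end{document}
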